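\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\M{\mathbb{M}}
\def\P{\mathbb{P}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Trunc}{Trunc}

\begin{document}

\title[Log-concavity and a Laplacian on hyperplanes]{Log-concavity of characteristic polynomials and a Laplacian on the hyperplanes of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huh and Katz proved that the reduced characteristic polynomial of a realizable matroid has log-concave coefficients. We give a short proof, valid for all matroids, that uses only Weisner's theorem and the spectral theorem for symmetric matrices. We start from a quadratic form on the flats of corank one and two, which Zhang and Dong used for graphs. A change of variables expresses it through a Laplacian on the hyperplanes. The required spectral gap then follows from induction on the rank and one sum of squares.
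\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a matroid of rank $r+1$, and write its characteristic polynomial and reduced characteristic polynomial as
\[
\chi_\M(q)=\sum_{k=0}^{r+1}(-1)^k\mu_kq^{r+1-k},\qquad
\frac{\chi_\M(q)}{q-1}=\sum_{k=0}^{r}(-1)^k\mu^kq^{r-k}.
\]
Huh and Katz \cite{HK} showed that both sequences of coefficients are log-concave when $\M$ is realizable over some field. This extended Huh's theorem in characteristic $0$ \cite{Huh}. Adiprasito, Huh, and Katz \cite{AHK} later removed the hypothesis of realizability, settling the Rota--Heron--Welsh conjecture. Our aim is to give a short and elementary proof of the following known form of these results.

\begin{theorem}\label{t:main}
For every matroid of rank $r+1$, the numbers $\mu^0,\dots,\mu^r$ are positive, and
\[
\mu^{k-1}\mu^{k+1}<(\mu^k)^2\quad(1\le k\le r-1),\qquad
\mu_{k-1}\mu_{k+1}<\mu_k^2\quad(1\le k\le r).
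\]
\end{theorem}

We first recall how the earlier proofs go. Huh and Katz identify the $\mu^k$ with intersection numbers on a variety and apply the Khovanskii--Teissier inequality. In \cite{AHK} the variety is replaced by a Hodge theory for the Chow ring of $\M$. Backman, Eur, and Simpson \cite{BES} shortened that argument using Lorentzian polynomials \cite{BH}, and Br\"and\'en and Leake \cite{BL} dispensed with the Chow ring; see also \cite{Katz,LLO}. The proof in \cite{BL} constructs a volume polynomial in variables indexed by all proper nonempty flats, studies it on the cone of submodular functions, and uses the theorem that products of Lorentzian polynomials are Lorentzian.

We need only one quadratic form. For a flat $X$, let $w_X$ be the absolute value of the M\"obius function at $X$, and write $X\lessdot Y$ when the flat $Y$ covers $X$.

\begin{theorem}\label{t:form}
Let $\M$ be a loopless matroid of positive rank on $E$, and let $G$ and $H$ range over its flats of corank two and one, respectively. For all real numbers $x_G$ and $x_H$,
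\[
\sum_G w_Gx_G^2+\sum_H w_Hx_H^2-\sum_{G\lessdot H}w_G(x_H-x_G)^2
\ \le\ \frac{1}{w_E}\Big(\sum_H w_Hx_H\Big)^2 .
\]
\end{theorem}

Setting every variable equal to $1$ gives $\mu^{r-2}\mu^r\le(\mu^{r-1})^2$, and truncation gives the same inequality at the other indices.

Theorem \ref{t:form} is an inequality of Hodge type. Up to sign, its left-hand side is a tropical Laplacian in the sense of \cite{BabaeeHuh}, and Dong, Liu, and Mao \cite{DLM} derive a variant of it from the Hodge--Riemann relations. The closest earlier work is that of Zhang and Dong \cite{ZD}, who prove it directly for graphs \cite[Lemma 6]{ZD}. The quadratic form, the plan of summing the induction hypothesis over the hyperplanes with weights $b_H=|E\setminus H|/|E|$, and the perturbation that gives strictness all appear in their paper. They optimize over the variables of corank three separately in each hyperplane, estimate the resulting local terms, and use a spanning-forest identity for an auxiliary graph.

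Our contribution is a simpler inductive step, which works for every matroid. We substitute $x=bf$ and assign to each flat of corank three a single value, a weighted mean of the values just above it. The induction hypothesis then gives $\<Lf,Lf\>\ge\<Lf,f\>$ for a Laplacian $L$, because each local term is a sum of squares. Deducing a spectral gap from such an inequality is the Bochner method. It appears in the work of Shenfeld and van Handel \cite{SvH} on mixed volumes and in Oppenheim's trickle-down theorem \cite{Opp}, and it is also the engine of \cite{BL}. The substitution is the familiar ground state transform, and the sum of squares is a form of the rank three identity in \cite{BL,ZD}.

The proof of Theorem \ref{t:main} occupies Sections \ref{s:matroids}--\ref{s:lc}. It does not use the formula by which Huh and Katz interpret the $\mu^k$ geometrically \cite[Theorem 1.1]{HK}. To recover their result in full, we prove that formula separately in Section \ref{s:cremona}, by known methods and without toric or tropical geometry.

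\section{Matroids}\label{s:matroids}

Let $\M$ be a matroid of rank $r+1\ge1$ on $E=\{0,\dots,n\}$, with rank function $\rk$. Its characteristic polynomial is
\[
\chi_\M(q)=\sum_X\mu(\hat0,X)\,q^{r+1-\rk X},
\]
where $X$ runs over the lattice of flats and $\mu$ is the M\"obius function. Deleting loops does not change this lattice, so we assume that $\M$ is loopless and $\hat0=\emptyset$. Parallel elements are allowed. A \emph{hyperplane} is a flat of corank one.

\begin{definition}
For a flat $X$, set
\[
w_X=(-1)^{\rk X}\mu(\emptyset,X),\qquad b_X=\frac{|E\setminus X|}{|E|}.
\]
\end{definition}

Thus $b_\emptyset=1$, $b_E=0$, and $b_X>0$ for $X\ne E$. With the convention $\mu^{-1}=\mu^{r+1}=0$, we have
\begin{equation}\label{e:mu}
\sum_{\rk X=k}w_X=\mu_k=\mu^k+\mu^{k-1}.
\end{equation}
In particular, $w_E=\mu^r$.

\begin{lemma}\label{l:count}
The numbers $w_X$ are positive. For flats $X\subseteq T$,
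\begin{equation}\label{e:up}
\sum_{Y:\,X\lessdot Y\subseteq T}(b_X-b_Y)=b_X-b_T,
\end{equation}
and for every flat $Y$,
\begin{equation}\label{e:down}
\sum_{X:\,X\lessdot Y}w_X(b_X-b_Y)=w_Y(1-b_Y).
\end{equation}
\end{lemma}

\begin{proof}
The sets $Y\setminus X$ occurring in \eqref{e:up} partition $T\setminus X$, which proves \eqref{e:up}. Weisner's theorem \cite[Section 3.9]{Stanley} states that, for each $e\in Y$,
\[
w_Y=\sum_{X:\,e\notin X\lessdot Y}w_X.
\]
This sum is nonempty because $e$ is not a loop, so $w_Y>0$ by induction from $w_\emptyset=1$. Summing over $e\in Y$ and dividing by $|E|$ gives \eqref{e:down}.
\end{proof}

For $0\le k\le r$, the \emph{truncation} $\Trunc_k(\M)$ is the matroid of rank $k+1$ whose flats are $E$ and the flats of $\M$ of rank at most $k$. By \eqref{e:mu}, it has the same $\mu_0,\dots,\mu_k$ as $\M$, and hence the same $\mu^0,\dots,\mu^k$.

\section{The Laplacian on hyperplanes}

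In this section $r\ge1$. From now on the letters $F$, $G$, $H$ denote flats of corank three, two, and one, respectively. When $r=1$, sums over $F$ are empty.

Let $f$ be a real function on the hyperplanes. We extend $f$ first to the flats $G$ and then to the flats $F$ by taking weighted means over covers. That is, $f_G$ and $f_F$ are determined by
\begin{equation}\label{e:mean}
\sum_{H:\,G\lessdot H}b_H(f_H-f_G)=0,\qquad
\sum_{G:\,F\lessdot G}b_G(f_G-f_F)=0.
\end{equation}

\begin{definition}
On the space of real functions on the hyperplanes, define an inner product and a linear operator by
\[
\<f,g\>=\sum_H w_Hb_Hf_Hg_H,\qquad
(Lf)_H=\frac1{w_H}\sum_{G:\,G\lessdot H}w_Gb_G(f_H-f_G).
\]
\end{definition}

Taking $Y=E$ in \eqref{e:down} shows that $\<1,1\>=w_E$.

\begin{lemma}\label{l:laplace}
We have
\begin{equation}\label{e:energy}
\<Lf,g\>=\sum_{G\lessdot H}w_Gb_Gb_H(f_H-f_G)(g_H-g_G).
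\end{equation}
The operator $L$ is self-adjoint and positive semidefinite, and its kernel consists of the constant functions.
\end{lemma}

\begin{proof}
The terms involving $g_G$ on the right of \eqref{e:energy} sum to zero by \eqref{e:mean}, and the remaining terms give $\<Lf,g\>$. Hence $L$ is self-adjoint and positive semidefinite. It clearly annihilates the constants.

Suppose that $Lf=0$. By \eqref{e:energy}, $f$ agrees on any two hyperplanes that cover a common flat. If $f$ is not constant, choose $H,H'$ with $f_H\ne f_{H'}$ and $H\cap H'$ as large as possible. Pick $G$ with $H\cap H'\subseteq G\lessdot H$ and an element $e\in H'\setminus H$. The closure $H''$ of $G\cup\{e\}$ is a hyperplane with $f_{H''}=f_H\neq f_{H'}$, and $H''\cap H'$ strictly contains $H\cap H'$. This is a contradiction.
\end{proof}

\section{Quadratic form computations}

For a nonempty flat $T$ and a real function $x$ on flats, put
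\[
Q_T(x)=\sum_Xw_Xx_X^2+\sum_Yw_Yx_Y^2-\sum_{X\lessdot Y}w_X(x_Y-x_X)^2,
\]
where $X$ and $Y$ range over the flats contained in $T$ of ranks $\rk T-2$ and $\rk T-1$, respectively. The flats of the restriction $\M|T$ are the flats of $\M$ contained in $T$, and they have the same weights $w$. Therefore $Q_T$ is the left-hand side of Theorem \ref{t:form} for $\M|T$. In the next lemma $b$ is the function defined by $\M$, whatever $T$ may be.

\begin{lemma}\label{l:change}
With $X$ and $Y$ as above, every real function $g$ on flats satisfies
\[
Q_T(bg)=b_T\sum_Xw_Xb_Xg_X^2+\sum_Yw_Yb_Yg_Y^2-\sum_{X\lessdot Y}w_Xb_Xb_Y(g_Y-g_X)^2 .
\]
\end{lemma}

\begin{proof}
Multiply the identity
\[
(b_Yg_Y-b_Xg_X)^2=b_Xb_Y(g_Y-g_X)^2+(b_X-b_Y)(b_Xg_X^2-b_Yg_Y^2)
\]
by $w_X$ and sum over $X\lessdot Y$. By Lemma \ref{l:count}, the last term contributes
\[
\sum_Xw_X(b_X-b_T)b_Xg_X^2-\sum_Yw_Y(1-b_Y)b_Yg_Y^2 .
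\]
Substituting into the definition of $Q_T(bg)$ gives the result.
\end{proof}

\begin{proposition}\label{p:bochner}
Suppose that $r\ge1$ and that Theorem \ref{t:form} holds for $\M|H$ for every hyperplane $H$. Then $\<Lf,Lf\>\ge\<Lf,f\>$ for all $f$.
\end{proposition}

\begin{proof}
Fix $H$, and apply the hypothesis to $x=bg$, where $g=f-f_H$. Since $\sum_{G\lessdot H}w_Gx_G=-w_H(Lf)_H$, it says that $w_H(Lf)_H^2\ge Q_H(bg)$. By Lemma \ref{l:change},
\begin{multline*}
w_H(Lf)_H^2\ \ge\ \sum_{G:\,G\lessdot H}w_Gb_G(f_H-f_G)^2\\
+\sum_{F:\,F\subset H}w_Fb_F\Big(b_H(f_H-f_F)^2-\sum_{G:\,F\lessdot G\lessdot H}b_G(f_G-f_F)^2\Big).
\end{multline*}
Multiply by $b_H$ and sum over $H$. In view of \eqref{e:energy}, we obtain
\[
\<Lf,Lf\>\ \ge\ \<Lf,f\>+\sum_Fw_Fb_F\Delta_F,
\]
where
\[
\Delta_F=\sum_Hb_H^2(f_H-f_F)^2-\sum_{G\lessdot H}b_Gb_H(f_G-f_F)^2 .
\]
Here, and for the rest of the proof, $F$ is fixed and $G,H$ range over flats containing $F$. It remains to show that $\Delta_F\ge0$.

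Set $u_X=b_X(f_X-f_F)$, and let $d_G$ be the number of hyperplanes containing $G$. Equation \eqref{e:up} with $T=E$ gives $\sum_{H:\,G\lessdot H}b_H=(d_G-1)b_G$. Consequently
\[
\Delta_F=\sum_Hu_H^2-N,\qquad\text{where}\quad N=\sum_G(d_G-1)u_G^2,
\]
and the equations \eqref{e:mean} become
\[
\sum_{H:\,G\lessdot H}u_H=(d_G-1)u_G,\qquad \sum_Gu_G=0 .
\]
Put $s_H=\sum_{G:\,G\lessdot H}u_G$. The first of these equations gives $\sum_Hu_Hs_H=N$. Two distinct covers of $F$ lie in exactly one hyperplane, their join, so the second gives
\[
\sum_Hs_H^2=\Big(\sum_Gu_G\Big)^2+\sum_G(d_G-1)u_G^2=N .
\]
Therefore $\Delta_F=\sum_H(u_H-s_H)^2\ge0$.
\end{proof}

\section{Log-concavity}\label{s:lc}

\begin{proof}[Proof of Theorem \ref{t:form}]
We use induction on the rank. In rank one both sides equal $x_\emptyset^2$. In higher rank, Proposition \ref{p:bochner} shows that every eigenvalue $\lambda$ of $L$ satisfies $\lambda^2\ge\lambda$. By Lemma \ref{l:laplace}, the eigenvalues on the orthogonal complement of the constants are positive, so they are at least $1$. Hence
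\[
\<f,f\>-\<Lf,f\>\le\frac{\<f,1\>^2}{\<1,1\>}\qquad\text{for all }f.
\]
Given $x$, set $f_H=x_H/b_H$. Since $b_E=0$, Lemma \ref{l:change} gives
\[
Q_E(x)=\<f,f\>-\sum_Gw_Gb_G\sum_{H:\,G\lessdot H}b_H\Big(f_H-\frac{x_G}{b_G}\Big)^2 .
\]
The inner sum does not increase when $x_G/b_G$ is replaced by the weighted mean $f_G$. Thus $Q_E(x)\le\<f,f\>-\<Lf,f\>$ by \eqref{e:energy}. The theorem follows, since $\<f,1\>=\sum_Hw_Hx_H$ and $\<1,1\>=w_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The number $\mu^k$ is the weight $w_E$ computed in $\Trunc_k(\M)$, so it is positive. To prove the first inequality, we may replace $\M$ by $\Trunc_{k+1}(\M)$ and assume that $r=k+1$. Apply Theorem \ref{t:form} with all variables equal to $1$. The inequality is strict there, because the left-hand side has partial derivative $2w_G>0$ in $x_G$, while the right-hand side does not involve $x_G$. By \eqref{e:mu}, it reads
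\[
\mu^{k-1}+2\mu^k+\mu^{k+1}<\frac{(\mu^k+\mu^{k+1})^2}{\mu^{k+1}},
\]
which is $\mu^{k-1}\mu^{k+1}<(\mu^k)^2$.

Now return to the original matroid. The inequality just proved holds trivially for $k=0$ and $k=r$ as well. Together with \eqref{e:mu}, it gives
\[
\frac{\mu_{k+1}}{\mu_k}<\frac{\mu^k}{\mu^{k-1}}<\frac{\mu_k}{\mu_{k-1}}\qquad(1\le k\le r).\qedhere
\]
\end{proof}

\section{The graph of the Cremona transformation}\label{s:cremona}

This section is independent of the proof of log-concavity. Suppose that $\M$ is realized by an $r$-dimensional linear subspace $V\subset\P^n$. Let $V^\circ$ be the part of $V$ on which all the coordinates $z_e$ are nonzero, and let $\widetilde V\subset\P^n\times\P^n$ be the closure of the graph of $(z_e)\mapsto(z_e^{-1})$ on $V^\circ$.

\begin{theorem}[{\cite[Theorem 1.1]{HK}}]\label{t:graph}
In $A_r(\P^n\times\P^n)$, we have
\[
[\widetilde V]=\sum_{k=0}^r\mu^k\,[\P^{r-k}\times\P^k].
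\]
\end{theorem}

A \emph{broken circuit} is a circuit with its least element removed. By the Whitney--Rota theorem \cite[Section 7.4]{Bjorner}, exactly $\mu_i$ of the $i$-element subsets of $E$ contain no broken circuit. Call a monomial $\prod_ez_e^{-a_e}$ with all $a_e\ge0$ \emph{standard} if its support contains no broken circuit. The following lemma is known from the work of Terao \cite{Terao} and of Proudfoot and Speyer \cite{PS}.

\begin{lemma}\label{l:basis}
Let $z_0,\dots,z_n$ be nonzero linear forms on a vector space. The standard monomials for their matroid form a basis of the algebra $R$ generated by the rational functions $z_e^{-1}$.
\end{lemma}

\begin{proof}
A circuit $C$ with least element $c$ gives a relation $1=\sum_{e\in C\setminus\{c\}}\lambda_ez_e/z_c$. Multiplying by this relation rewrites any monomial whose support contains $C\setminus\{c\}$ as a combination of monomials of the same degree with smaller $\sum_e e\,a_e$. Hence the standard monomials span $R$.

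We prove independence by induction on the number of forms, the case of no forms being trivial. Consider a nontrivial relation among standard monomials, and let $a$ be the highest power of $z_n^{-1}$ in it. If $a=0$, we contradict the induction hypothesis for $z_0,\dots,z_{n-1}$. If $a>0$, then $\{n\}$ is not a broken circuit, so no other form is proportional to $z_n$. Multiply the relation by $z_n^a$ and restrict it to $z_n=0$. The surviving monomials are distinct. They are standard for the restricted forms, because every circuit of those forms is $C\setminus\{n\}$ for a circuit $C$ of the original forms, with the same least element. This again contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
Let $h_1,h_2$ be the hyperplane classes of the two factors. We must show that $h_1^{r-k}h_2^k\cap[\widetilde V]$ has degree $\mu^k$. We may assume that the field is algebraically closed, and we use induction on $r$.

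Suppose first that $k=r$. The second projection maps $\widetilde V$ birationally onto a variety whose homogeneous coordinate ring is the algebra $R$ generated by the $z_e^{-1}$ on the affine cone over $V$. By Lemma \ref{l:basis},
\[
\dim R_m=\sum_{i=1}^{r+1}\mu_i\binom{m-1}{i-1}\qquad(m\ge1).
\]
This variety therefore has degree $\mu_{r+1}=\mu^r$, as required.

Now suppose that $k<r$, and let $W\subset\P^n$ be a general hyperplane. Then $V'=V\cap W$ realizes $\Trunc_{r-1}(\M)$, since $W$ contains none of the nonempty intersections of $V$ with coordinate subspaces. Let $B$ be the complement in $\widetilde V$ of the graph over $V^\circ$. It is closed and of dimension less than $r$, and $W\times\P^n$ contains none of its irreducible components. Hence the divisor that $W\times\P^n$ cuts out on $\widetilde V$ has no component inside $B$. Away from $B$, this divisor is the graph over $V^\circ\cap W$, which is reduced and irreducible. It follows that $h_1\cap[\widetilde V]=[\widetilde{V'}]$. Since $\Trunc_{r-1}(\M)$ and $\M$ have the same $\mu^k$, the induction hypothesis completes the proof.
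\end{proof}

\end{document}
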